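\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\tO}{\widetilde O}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sm}{\setminus}
\newcommand{\ce}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The number of independent sets in regular linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of a hypergraph is $k$-independent if it contains fewer than $k$ vertices of every edge. We study the largest possible number of such sets in a $d$-regular $r$-uniform linear hypergraph on $n$ vertices. For graphs, the answer is the Kahn--Zhao theorem. For $k=2$ and $k=r$, Cohen, Perkins, Sarantis, and Tetali conjectured the bound $2^{(k-1)n/r}r^{n/(rd)}$. We prove the bound $2^{(k-1)n/r+O_r(n/d)}$ for all $2\le k\le r$, which is the conjectured dependence on $d$ and is best possible. We also show that the conjectured dependence on $r$ is false. For $k\in\{2,r\}$ and large $d$, the optimal second term in the exponent has order $n\log^2r/(rd)$, and the conjectured coefficient is too small for every $r\ge3$. The upper bounds adapt the method of profiles and defects that Luo used to count sum-free subsets of lattice cubes.
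\end{abstract}

\section{Introduction}
An \emph{$r$-graph} is a finite hypergraph whose edges all have $r$ vertices. It is \emph{$d$-regular} if every vertex lies in $d$ edges. The \emph{codegree} of two distinct vertices is the number of edges containing both, and an $r$-graph is \emph{linear} if all codegrees are at most $1$. For $2\le k\le r$, a set of vertices is \emph{$k$-independent} if it contains fewer than $k$ vertices of every edge. The cases $k=2$ and $k=r$ are the \emph{strong} and the \emph{weak} independent sets. We write $i_k(G)$ for the number of $k$-independent sets of $G$.

By double counting, a $k$-independent set in a regular $r$-graph on $n$ vertices has at most $(k-1)n/r$ elements. If the $r$-graph is $r$-partite, then the union of $k-1$ parts has this size, and all its subsets are $k$-independent. To measure how far $i_k(G)$ can exceed the resulting count, put
\[
f_k(r,d)\ce\sup_G\frac{\ln i_k(G)}{|V(G)|}-\frac{k-1}{r}\ln2,
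\]
where $G$ ranges over the $d$-regular linear $r$-graphs.

For graphs, this quantity was studied by Alon~\cite{Alon} in connection with sum-free sets. Kahn~\cite{Kahn} and Zhao~\cite{Zhao} proved that $K_{d,d}$ is extremal, so $f_2(2,d)=(\ln2-o(1))/(2d)$. For general $r$, Ordentlich and Roth~\cite{OR} proved that
\begin{equation}\label{eq:OR}
f_2(r,d)\le C\,\frac{\ln^2(rd)}{rd}\qquad\text{for all }r,d\ge2,
\end{equation}
where $C$ is an absolute constant. Using hypergraph containers~\cite{BMS,ST}, Balobanov and Shabanov~\cite{BS} bounded $f_k(r,d)$ by $O_r(d^{-1/k}(\ln d)^{2(k-1)/k})$. For linear hypergraphs with no Berge triangle, Cohen, Perkins, Sarantis, and Tetali~\cite{CPST} obtained the error term $O_r(d^{-1/(r-1)})$ when $k=r$, and $O(1/d)$ when $(k,r)=(2,3)$. They also observed that a transversal design with $r$ parts of size $d$ gives the value $(\ln r+o(1))/(rd)$ for both $k=2$ and $k=r$. This led them to the following statements, which are Conjectures~5 and~9 in the arXiv version of~\cite{CPST}.

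\begin{conjecture}[Cohen--Perkins--Sarantis--Tetali]\label{conj}
Let $r,d\ge2$.
\begin{enumerate}
\item[(i)] We have $f_2(r,d)\le C\ln r/(rd)$ for an absolute constant $C$.
\item[(ii)] We have $f_k(r,d)\le\ln r/(rd)$ for $k\in\{2,r\}$.
\end{enumerate}
\end{conjecture}

Semchankau, Shabanov, and Shkredov~\cite{SSS} counted the weak independent sets of the $3$-graph given by the addition table of an abelian group. Their count exceeds the bound in~(ii), but only by an amount exponentially small in $d$, so it agrees with the conjectured coefficient of $1/d$. To our knowledge, an upper bound of order $1/d$ on $f_k(r,d)$ was not known for any $r\ge3$ and any $k$.

Our first theorem gives this bound in every case. It also allows larger codegrees.

\begin{theorem}\label{thm:order}
Fix $2\le k\le r$. Every $d$-regular $r$-graph $G$ on $n$ vertices with codegrees at most $\Delta$ satisfies
\[
i_k(G)\le2^{\frac{k-1}{r}n+O_r(\Delta n/d)}.
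\]
Moreover, $f_k(r,d)=\Theta_r(1/d)$ as $d\to\infty$.
\end{theorem}

Our second theorem determines the dependence on $r$ for strong and weak independent sets. Let
\[
\alpha_r\ce\max\Bigl\{\frac2r\ln r!,\ \frac14\ln^2r\Bigr\},\qquad
\beta_r\ce\sum_{j=1}^{r-1}\frac{\ln(j+1)}{j}=\frac12\ln^2r+O(1).
\]

\begin{theorem}\label{thm:constant}
Fix $r\ge2$ and $k\in\{2,r\}$. As $d\to\infty$,
\[
\frac{\alpha_r-o(1)}{rd}\le f_k(r,d)\le\frac{\beta_r+o(1)}{rd}.
\]
Moreover, there is an absolute constant $C$ such that $f_2(r,d)\le C\ln^2r/(rd)$ for all $r,d\ge2$.
\end{theorem}

Thus Conjecture~\ref{conj}(i) is false, and $\ln^2r$ is the correct replacement for $\ln r$. Since $(r!)^2>r^r$ for $r\ge3$, both inequalities in Conjecture~\ref{conj}(ii) fail by a constant factor for every $r\ge3$ and all large $d$. For example, $\ln3\approx1.099$, whereas $\alpha_3\approx1.195$ and $\beta_3\approx1.242$.

The upper bounds follow the scheme of Luo~\cite{Luo}, who built on work of Ghosal~\cite{Ghosal} to count sum-free subsets of lattice cubes. In that scheme, each set is assigned a \emph{profile}, whose \emph{defect} measures the failure of the local conditions for extremality. A local entropy inequality, summed over a fractional cover, gives a saving proportional to the defect. A separate estimate shows that this saving pays for the choice of the profile. Our profile is the set of vertices that remain plausible members of a random independent set after a random part of it has been revealed. Its defect is the proportion of edges that do not contain exactly $k-1$ such vertices. Unlike in~\cite{Luo}, we cannot afford to specify the profile exactly. We encode an approximation instead, and show that its errors need to be paid for only on a small fraction of the vertices.

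We use two further known ideas. Conditioning on a random sample to remove correlations goes back to Montanari~\cite{Montanari} and to Raghavendra and Tan~\cite{RT}, and Kozma and Samotij~\cite{KS} used a related argument for lower tails in hypergraphs. The constant $\beta_r$ comes from a version, allowing defects, of Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad} and its extensions by Linial and Luria~\cite{LL} and Luria~\cite{Luria}.

Without any restriction on codegrees, the maximum number of weak independent sets was conjectured by Balogh, Bollob\'as, and Narayanan~\cite{BBN} and recently determined by Chang, Fang, Gao, and Yang~\cite{CFGY}. For $r\ge3$, the extremal hypergraph has pairs of codegree $d$ and a larger main term. See~\cite{AGJ,STZ,ZX} for other recent work on independent sets in regular hypergraphs.

In Section~\ref{sec:profile}, we define profiles and defects and reduce the upper bounds to two propositions. These are proved in Sections~\ref{sec:fixed} and~\ref{sec:count}. Section~\ref{sec:lower} contains the constructions for the lower bounds, and Section~\ref{sec:remarks} discusses what remains open.

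\section{Profiles and two entropy propositions}\label{sec:profile}
All our upper bounds follow from the next statement.

\begin{theorem}\label{thm:technical}
For every $k\ge2$, there is $C=C(k)$ with the following property. Let $r\ge k$, and let $G$ be a $d$-regular $r$-graph on $n$ vertices with codegrees at most $\Delta$, where $\Delta$ is an integer and $D\ce d/\Delta\ge3$. Put
\[
a\ce\min\{k-1,r-k+1\},\qquad
b\ce\begin{cases}\beta_r,&a=\Delta=1,\\ 100a^2\ln^2(\ee r/a),&\text{otherwise.}\end{cases}
\]
Then
\[
\frac{\ln i_k(G)}{n}\le\frac{k-1}{r}\ln2+\frac{b}{rD}+\frac{(r\ln D)^C}{D^{1+1/(2k)}}.
\]
\end{theorem}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:order} and~\ref{thm:constant} assuming Theorem~\ref{thm:technical}]
The upper bound in Theorem~\ref{thm:order} is trivial if $D<3$. For fixed $r$, the last term in Theorem~\ref{thm:technical} is $O_r(1/D)$, and it is $o(1/D)$ as $D\to\infty$. Since $a=1$ when $k\in\{2,r\}$, only the last assertion of Theorem~\ref{thm:constant} remains. Take $k=2$ and $\Delta=1$. There is an absolute constant $C'$ such that the last term in Theorem~\ref{thm:technical} is at most $1/(rd)$ whenever $d\ge r^{C'}$. For $d<r^{C'}$, we apply~\eqref{eq:OR}.
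\end{proof}

\subsection{Notation and entropy}
Until the end of Section~\ref{sec:count}, let $G=(V,E)$ be as in Theorem~\ref{thm:technical}, so $|E|=nd/r$. Put
\[
s\ce k-1,\quad \mu\ce\frac sr\ln2,\quad \tau\ce D^{-1/(2k)},\quad \eta\ce\tau^2,\quad \eps\ce6\tau\ln D,\quad \theta\ce(20r)^{-2}.
\]
We write $\tO(x)$ for a quantity of absolute value at most $(r\ln D)^{C}x$, where $C$ depends only on $k$. As $r\ln D>2$, this notation absorbs constants depending on $k$.

If $\tau>(r\ln D)^{-C_0}$ and $C\ge(2k+1)C_0$, then the last term in Theorem~\ref{thm:technical} exceeds $1$, and the theorem is trivial. We may therefore assume that
\begin{equation}\label{eq:large}
\tau\le(r\ln D)^{-C_0}
\end{equation}
for a large constant $C_0=C_0(k)\ge3$. In particular, $\tau\le1/8$ and $D\ge50r\ln D$. The exponents hidden in $\tO$ will not depend on $C_0$.

The entropy $H$, the binary entropy function $h$, and the relative entropy $\KL$ use natural logarithms. Gibbs' inequality states that $H(Y)\le\E[-\ln\pi(Y)]$ for every nonnegative function $\pi$ of total mass at most $1$. Using the masses $y/(1+y)$ and $1/(1+y)$, we get
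\begin{equation}\label{eq:h}
h(p)\le p\ln(1/y)+y\qquad(0\le p\le1,\ y>0).
\end{equation}
For distributions $\nu,\nu'$ on a finite set, Jensen's inequality gives the standard bounds
\begin{equation}\label{eq:KL}
\KL(\nu\,\|\,\nu')\ge\sum_{x:\,\nu(x)=0}\nu'(x),\qquad
\KL(\nu\,\|\,\nu')\ge\sum_x\bigl(\sqrt{\nu(x)}-\sqrt{\nu'(x)}\bigr)^2.
\end{equation}

For a random set $Y\subseteq V$, let $Y_v$ be the indicator of $v\in Y$, and let $Y_A\ce(Y_v)_{v\in A}$. Let $T_t$ be a random set, independent of $Y$, that contains each vertex independently with probability $t$. Define
\[
g_v^Y(t)\ce\E_{T_t}H\bigl(Y_v\mid Y_{T_t\sm\{v\}}\bigr).
\]
Here and below, an entropy inside an expectation is computed with the variable in the subscript fixed. Conditioning does not increase entropy, so $g_v^Y$ is nonincreasing.

\begin{lemma}\label{lem:chain}
For every $t\in[0,1]$, we have $\E_{T_t}H(Y_{T_t})=\sum_{v\in V}\int_0^tg_v^Y(x)\,dx$.
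\end{lemma}

\begin{proof}
Give the vertices independent uniform labels in $[0,1]$, and let $T_t$ consist of those with label at most $t$. Apply the chain rule in the order of the labels. Given that $v$ has label $x$, the set of earlier vertices is distributed as $T_x\sm\{v\}$.
\end{proof}

\subsection{Profile and defect}
Let $X$ be a uniformly random $k$-independent set of $G$, write $g_v\ce g_v^X$, and put
\[
u(t)\ce\frac1n\sum_{v\in V}g_v(t)-\mu,\qquad M\ce\int_0^1u_+(t)\,dt,
\]
where $u_+\ce\max\{u,0\}$. The function $u$ is continuous and nonincreasing. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:M}
\frac{\ln i_k(G)}{n}-\mu=\int_0^1u(t)\,dt\le M.
\end{equation}

\begin{definition}[Profile]\label{def:profile}
Given $t\in[0,1]$, let $p_v\ce\Pr(v\in X\mid T_t,X_{T_t\sm\{v\}})$ for $v\in V$. The \emph{profile at density $t$} is the random set $P^{(t)}\ce\{v\in V:p_v\ge\theta\}$.
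\end{definition}

Directly from the definition,
\begin{equation}\label{eq:pv}
\E h(p_v)=g_v(t),\qquad \E\sum_{v\notin P^{(t)}}p_v=\E|X\sm P^{(t)}|.
\end{equation}

\begin{definition}[Defect]
An edge $e$ is \emph{defective} for a set $P\subseteq V$ if $|e\cap P|\ne s$. The \emph{defect} $\delta(P)$ is the proportion of edges that are defective for $P$.
\end{definition}

Since $d|P|=\sum_e|e\cap P|$, we have
\begin{equation}\label{eq:size}
|P|\le\bigl(s/r+\delta(P)\bigr)n.
\end{equation}

\subsection{Two main propositions}
The first proposition bounds $M$ by the cost of describing the profile approximately. The second bounds this cost in terms of the defect.

\begin{proposition}[Fixed-profile estimate]\label{prop:fixed}
Suppose that $\ln i_k(G)\ge\mu n$, and let $P\ce P^{(1/2)}$. Then $\E\delta(P)=\tO(M+D^{-2})$, and every map $\Phi:2^V\to2^V$ satisfies
\[
Mn\le H(\Phi(P))+\eps\,\E|P\sd\Phi(P)|+\tO(\tau M+D^{-2})\,n.
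\]
\end{proposition}

\begin{proposition}[Profile count]\label{prop:count}
For every random set $P\subseteq V$, there is a map $\Phi:2^V\to2^V$ such that
\[
H(\Phi(P))+\eps\,\E|P\sd\Phi(P)|\le\frac{bn}{rD}+\tO(\tau)\bigl(\E\delta(P)+D^{-1}\bigr)n.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:technical} assuming Propositions~\ref{prop:fixed} and~\ref{prop:count}]
We may assume that $\ln i_k(G)\ge\mu n$. Since $D^{-2}\le\tau/D$, the two propositions give
\[
M\le\frac{b}{rD}+x\Bigl(M+\frac1D\Bigr),\qquad x\ce(r\ln D)^{C_1}\tau,
\]
for some $C_1=C_1(k)$. Taking $C_0\ge C_1+1$ in~\eqref{eq:large}, we have $x\le1/2$. As $b=\tO(1)$, it follows that
\[
M\le(1+2x)\Bigl(\frac{b}{rD}+\frac xD\Bigr)=\frac{b}{rD}+\tO(\tau/D).
\]
The theorem now follows from~\eqref{eq:M}.
\end{proof}

\section{Proof of the fixed-profile proposition}\label{sec:fixed}
We first bound the entropy on a single edge, with a saving when the edge is defective. We then control the error in this bound by the decrease of $u$ over a short interval, and integrate.

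\subsection{Local entropy estimates}
Fix $t\in[\eta,1-\eta]$, and let $p_v$ be as in Definition~\ref{def:profile}. For $e\in E$, put
\[
Z_e\ce\sum_{S\subseteq e,\ |S|=k}\ \prod_{v\in S}p_v.
\]

\begin{lemma}\label{lem:local}
Let $e\in E$ and $A\ce e\cap P^{(t)}$. Then
\[
\sum_{v\in e}h(p_v)+\frac12\mathbf 1[|A|\ne s]+\sum_{v\in e\sm A}p_v\le s\ln2+\tO(Z_e+D^{-2}).
\]
\end{lemma}

\begin{proof}
Suppose that $|A|<s$. For $v\in e\sm A$, inequality~\eqref{eq:h} with $y=\theta$ gives
\[
h(p_v)+p_v\le\theta\bigl(\ln(1/\theta)+2\bigr)\le2\sqrt\theta=\frac1{10r}.
\]
Hence the left-hand side is at most $(s-1)\ln2+0.6<s\ln2$.

If $|A|>s$, then $Z_e\ge\theta^k$, and the left-hand side is at most $2r\le2r\theta^{-k}Z_e=\tO(Z_e)$.

Finally, suppose that $|A|=s$. Then $\sum_{v\in e\sm A}p_v\le\theta^{-s}Z_e$. We conclude by using $h(p_v)\le\ln2$ for $v\in A$, and~\eqref{eq:h} with $y=D^{-2}$ for $v\in e\sm A$.
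\end{proof}

Let $\Gamma(t)\ce u(t-\eta)-u(t+\eta)+D^{-2}$, which is positive.

\begin{lemma}\label{lem:decorrelation}
We have $\frac1{|E|}\sum_{e\in E}\E Z_e=\tO(\Gamma(t))$.
\end{lemma}

\begin{proof}
Write $T\ce T_t$. For $v\in V$, let $\phi_v(A)\ce H(X_v\mid X_{A\sm\{v\}})$. This is a nonincreasing function of $A\subseteq V$ with values in $[0,1]$. For $v\in S\subseteq V$, put
\[
J(v,S)\ce\E\bigl[\phi_v(T\sm S)-\phi_v(T\cup S)\bigr].
\]
We first show that every $k$-subset $S$ of an edge satisfies
\begin{equation}\label{eq:product}
\E\prod_{v\in S}p_v\le2\cdot4^k\sum_{v\in S}J(v,S).
\end{equation}
Let $\nu$ be the conditional distribution of $X_S$ given $T$ and $X_{T\sm S}$. Let $q_v$ be the probability of $X_v=1$ under $\nu$, and let $\nu'$ be the product distribution with these marginals. Since $X$ is $k$-independent, $\nu$ gives mass zero to the all-ones vector. The first bound in~\eqref{eq:KL} and the chain rule give
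\[
\E\prod_{v\in S}q_v\le\E\KL(\nu\,\|\,\nu')
=\E_T\Bigl[\sum_{v\in S}H(X_v\mid X_{T\sm S})-H(X_S\mid X_{T\sm S})\Bigr]\le\sum_{v\in S}J(v,S).
\]
Next, let $z_v\ce(\sqrt{p_v}-\sqrt{q_v})^2\in[0,1]$. The expected relative entropy of the Bernoulli distribution with mean $p_v$ with respect to that with mean $q_v$ is $\E[\phi_v(T\sm S)-\phi_v(T)]$. Thus the second bound in~\eqref{eq:KL} gives $\E z_v\le J(v,S)$. As $p_v\le2(q_v+z_v)$, we have
\[
\prod_{v\in S}p_v\le2^k\prod_{v\in S}q_v+4^k\sum_{v\in S}z_v,
\]
and~\eqref{eq:product} follows.

Now fix $v$, and let $B_1,\dots,B_m$ be pairwise disjoint $s$-subsets of $V\sm\{v\}$. We claim that
\begin{equation}\label{eq:sprinkle}
\frac1m\sum_{i=1}^mJ(v,B_i\cup\{v\})\le g_v(t-\eta)-g_v(t+\eta)+(1-\eta^s)^m.
\end{equation}
Let $R$ be distributed as $T_\eta$ and independent of $T$. Choose $I$ uniformly among the indices $i$ with $B_i\subseteq R$, or uniformly among all indices if there is no such $i$. By symmetry, $I$ is uniform on $\{1,\dots,m\}$, and it is independent of $T$. By the monotonicity of $\phi_v$,
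\[
\phi_v(T\sm B_I)-\phi_v(T\cup B_I)\le\phi_v(T\sm R)-\phi_v(T\cup R)+\mathbf 1[B_I\not\subseteq R].
\]
The sets $T\sm R$ and $T\cup R$ are distributed as $T_{t-t\eta}$ and $T_{t+(1-t)\eta}$, respectively. Taking expectations and using the monotonicity of $g_v$ proves~\eqref{eq:sprinkle}.

For each edge $e\ni v$, list the $s$-subsets of $e\sm\{v\}$ as $B_{e,j}$, where $1\le j\le\binom{r-1}{s}$. For fixed $j$, each of the $d$ sets $B_{e,j}$ meets fewer than $s\Delta$ of the others. The Hajnal--Szemer\'edi theorem~\cite{HS} states that a graph of maximum degree less than $\ell$ has a proper $\ell$-coloring whose class sizes differ by at most one. We can therefore split these $d$ sets into families of pairwise disjoint sets, each with at least $\lfloor D/s\rfloor$ members. Note that
\[
(1-\eta^s)^{\lfloor D/s\rfloor}\le\exp\bigl(1-D^{1/k}/s\bigr)=\tO(D^{-2}).
\]
Applying~\eqref{eq:sprinkle} to each family gives
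\[
\sum_{e\ni v}\ \sum_{v\in S\subseteq e,\ |S|=k}J(v,S)\le d\binom{r-1}{s}\Bigl(g_v(t-\eta)-g_v(t+\eta)+\tO(D^{-2})\Bigr).
\]
We sum over $v$, divide by $|E|=nd/r$, and use~\eqref{eq:product}.
\end{proof}

\subsection{Completing the fixed-profile estimate}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Take expectations in Lemma~\ref{lem:local} and average over the edges. By regularity, \eqref{eq:pv}, and Lemma~\ref{lem:decorrelation}, every $t\in[\eta,1-\eta]$ satisfies
\begin{equation}\label{eq:key}
ru(t)+\frac12\E\delta(P^{(t)})+\frac rn\E|X\sm P^{(t)}|\le\tO(\Gamma(t)).
\end{equation}
Since $u$ is nonincreasing and $\int_0^1u\ge0$, we have
\[
tu(t)\le\int_0^tu\le M,\qquad(1-t)u(t)\ge\int_t^1u\ge-M.
\]
In particular, $u(\tau)\le M/\tau$, and $|u|\le4M$ on $[1/4,3/4]$. Hence~\eqref{eq:key} with $t=1/2$ gives
\begin{equation}\label{eq:defect}
\E\delta(P)+\frac1n\E|X\sm P|=\tO(M+D^{-2}),
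\end{equation}
which proves the first assertion. For the second, we split the integral defining $M$ at $2\tau$.

Consider first the range $t\ge2\tau$. The integral of $\Gamma$ telescopes, and $\eta=\tau^2\le\tau/8$, so
\[
\int_{2\tau}^{1/2}\Gamma
\le\int_{2\tau-\eta}^{2\tau+\eta}u-\int_{1/2-\eta}^{1/2+\eta}u+D^{-2}
\le2\eta\Bigl(\frac M\tau+4M\Bigr)+D^{-2}\le3\tau M+D^{-2}.
\]
By~\eqref{eq:key}, we have $u_+(t)=\tO(\Gamma(t))$ on $[2\tau,1/2]$. This interval has length at least $1/4$, and $u_+$ is nonincreasing. Therefore
\begin{equation}\label{eq:tail}
\int_{2\tau}^1u_+\le3\int_{2\tau}^{1/2}u_+=\tO(\tau M+D^{-2}).
\end{equation}

For the remaining range, monotonicity gives $t_0\in[0,2\tau]$ with $\int_0^{2\tau}u_+=\int_0^{t_0}u$. Let $Q\ce\Phi(P)$. Every fixed $A\subseteq V$ satisfies $H(X_A)\le H(Q)+\sum_{v\in A}H(X_v\mid Q)$. Averaging this inequality according to the distribution of $T_{t_0}$ and using Lemma~\ref{lem:chain}, we obtain
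\begin{equation}\label{eq:head}
n\int_0^{2\tau}u_+\le H(Q)+t_0\Bigl(\sum_{v\in V}H(X_v\mid Q)-\mu n\Bigr).
\end{equation}
Given the value of $Q$, bound the entropy of $X_v$ by $\ln2$ if $v\in Q$, and by~\eqref{eq:h} with $y=D^{-2}$ otherwise. This yields
\begin{align*}
\sum_{v\in V}H(X_v\mid Q)
&\le(\ln2)\E|Q|+2(\ln D)\E|X\sm Q|+nD^{-2}\\
&\le(\ln2)\E|P|+2(\ln D)\E|X\sm P|+3(\ln D)\E|P\sd Q|+nD^{-2}\\
&\le\mu n+3(\ln D)\E|P\sd Q|+\tO(M+D^{-2})\,n,
\end{align*}
where the last line uses~\eqref{eq:size} and~\eqref{eq:defect}. Substitute this into~\eqref{eq:head}, use $t_0\le2\tau$, and add $n$ times~\eqref{eq:tail}.
\end{proof}

\section{Proof of the profile-count proposition}\label{sec:count}
Let $P$ be an arbitrary random subset of $V$, and put $\bar\delta\ce\E\delta(P)$. If $a\ne s$, we replace $P$ by its complement and complement the output of $\Phi$ at the end. Thus, in this section, an edge $e$ is defective when $|e\cap P|\ne a$, and~\eqref{eq:size} holds with $a$ in place of $s$. Let $c(v)$ be the number of defective edges containing $v$, so that
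\begin{equation}\label{eq:c}
\sum_{v\in V}c(v)=\delta(P)nd.
\end{equation}

Call a random map $\Phi:2^V\to2^V$, independent of $P$, an \emph{encoding of rate $\rho$} if
\[
\E_\Phi H(\Phi(P))\le\frac{n}{rD}\Bigl(\rho+\tO(\bar\delta+D^{-1})\Bigr)
\quad\text{and}\quad
\E|P\sd\Phi(P)|=\tO(\bar\delta+D^{-1})\,n.
\]

\begin{lemma}[Sampling]\label{lem:sampling}
There is an encoding of rate $100a^2\ln^2(\ee r/a)$.
\end{lemma}

\begin{lemma}[Exclusion]\label{lem:exclusion}
If $a=\Delta=1$, then there is an encoding of rate $\beta_r$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:count} assuming Lemmas~\ref{lem:sampling} and~\ref{lem:exclusion}]
Take an encoding of rate $b$. Since $D^{-1}\le\tau$ and $\eps=\tO(\tau)$, the required inequality holds on average over $\Phi$. Hence it holds for some value of $\Phi$.
\end{proof}

\subsection{Proof of the sampling lemma}
We estimate the density of $P$ around each vertex from a random sample.

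\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $t_1\ce50a(\ln D)/D\le1$. For $0<t\le t_1$, define
\[
L_v(t)\ce\frac1\Delta\sum_{e\ni v}\bigl|(e\sm\{v\})\cap P\cap T_t\bigr|,\qquad
Q^{(t)}\ce\bigl\{v\in V:L_v(t)<(a-1/2)tD\bigr\}.
\]
Our encoding is $\Phi(P)\ce Q^{(t_1)}$.

Condition on $P$. By~\eqref{eq:c}, all but at most $4r\delta(P)n$ vertices $v$ satisfy $c(v)\le d/(4r)$. For such a vertex, $L_v(t)$ is a sum of independent random variables with values in $[0,1]$, and its mean is within $tD/4$ of $(a-P_v)tD$. So $v\in P\sd Q^{(t)}$ requires a deviation of at least $tD/4$ from the mean, in a direction determined by $P_v$. By Bernstein's inequality, this has probability at most
\[
\exp\Bigl(-\frac{(tD/4)^2}{2(a+1/4)tD+tD/6}\Bigr)\le\ee^{-tD/(50a)}.
\]
Consequently,
\begin{equation}\label{eq:errors}
\E|P\sd Q^{(t)}|\le\bigl(\ee^{-tD/(50a)}+4r\bar\delta\bigr)n.
\end{equation}
At $t=t_1$, this is the second property of an encoding.

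For the first property, let $y(t)\ce\min\{a/r,\ee^{-tD/(50a)}\}$. Note that $1/D\le y(t)\le1/2$ for $t\le t_1$. Given $T_t$ and $P_{T_t\sm\{v\}}$, we can guess $P_v$ by checking whether $v\in Q^{(t)}$. Alternatively, we can always guess $0$. By~\eqref{eq:errors} and~\eqref{eq:size}, one of these rules makes at most $(y(t)+4r\bar\delta)n$ errors in expectation. If the guess at $v$ is wrong with probability $x_v$, then $g_v^P(t)\le h(x_v)$ by Fano's inequality. Applying~\eqref{eq:h} with $y=y(t)$ gives
\[
\frac1n\sum_{v\in V}g_v^P(t)\le y(t)\ln\frac{\ee}{y(t)}+4r\bar\delta\ln D.
\]
Put $\ell\ce\ln(r/a)$. Splitting the integral at $t=50a\ell/D$, we find
\[
\int_0^\infty y(t)\ln\frac{\ee}{y(t)}\,dt=\frac{50a^2}{rD}\bigl(\ell(\ell+1)+\ell+2\bigr)\le\frac{100a^2(\ell+1)^2}{rD}.
\]
For fixed $T_{t_1}$, the set $\Phi(P)$ is a function of $P_{T_{t_1}}$. The first property now follows from Lemma~\ref{lem:chain} and $t_1=\tO(1/D)$.
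\end{proof}

\subsection{Proof of the exclusion lemma}
Here $G$ is linear and $D=d$. By a \emph{clock}, we mean an exponential random variable with mean $d^2$, whose value is the time at which it \emph{rings}. Distinct clocks are independent of each other and of $P$. For $x\in[0,1]$, let $\psi(x)\ce\E\ln(1+\operatorname{Bin}(r-1,x))$. Then
\begin{equation}\label{eq:beta}
\int_0^\infty\psi(\ee^{-t})\,dt=\sum_{j=1}^{r-1}\ln(j+1)\binom{r-1}{j}\int_0^1x^{j-1}(1-x)^{r-1-j}\,dx=\beta_r.
\end{equation}

\begin{claim}\label{cla:clocks}
Consider $r-1$ sets of $d^2$ clocks each, not necessarily disjoint. Let $K$ be the number of these sets in which no clock rings before time $t$. Then $\E\ln(1+K)\le\psi(\ee^{-t})$.
\end{claim}

\begin{proof}
Equality holds if the sets are disjoint. Otherwise, take a clock belonging to several sets, and replace it in one of them by a new clock. Condition on all clocks but these two. The values of $K$ before and after the replacement have the form $x+yB+zB$ and $x+yB+zB'$, where $x,y,z\ge0$ and $B,B'$ are independent Bernoulli variables with the same mean $p$. With $F(w)\ce\ln(1+w)$, the expectation changes by
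\[
p(1-p)\bigl(F(x+y)+F(x+z)-F(x)-F(x+y+z)\bigr),
\]
which is nonnegative by concavity. Finitely many replacements make the sets disjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exclusion}]
Give every edge a clock, and let $t_1\ce\ln d$. Whenever the clock of an edge $e$ rings before time $t_1$, record $e\cap P$. Let $N(v)$ be the set of vertices other than $v$ that share an edge with $v$. Declare $v$ \emph{excluded} as soon as a vertex of $N(v)$ appears in a record. Let $\Phi(P)$ be the set of vertices not excluded at time $t_1$.

Fix a value of $P$. The vertex $v$ is excluded at the first ring in the set $W_v$ of edges meeting $N(v)\cap P$. Put
\[
\xi_v\ce\frac{c(v)}d+\frac1{d^2}\sum_{w\in N(v)}c(w).
\]
Since $|N(w)|=(r-1)d$ for all $w$, equation~\eqref{eq:c} gives $\sum_v\xi_v=r\delta(P)n$. We have
\begin{equation}\label{eq:W}
|W_v|\le rd^2\xi_v\quad\text{if }v\in P,\qquad |W_v|\ge d^2(1-\xi_v)\quad\text{if }v\notin P.
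\end{equation}
Indeed, if $v\in P$, then every edge containing $v$ and another vertex of $P$ is defective, so $|N(v)\cap P|\le rc(v)$. If $v\notin P$, then linearity gives $|N(v)\cap P|\ge d-c(v)$. A nondefective edge contains only one vertex of $P$, so $|W_v|\ge\sum_{w\in N(v)\cap P}(d-c(w))$. This proves~\eqref{eq:W}.

By~\eqref{eq:W}, a vertex $v\in P$ is excluded with probability at most $rt_1\xi_v$. A vertex $v\notin P$ escapes exclusion with probability at most $\min\{1,\ee^{-t_1(1-\xi_v)}\}\le1/d+t_1\xi_v$. Summing over $v$ and averaging over $P$ gives the second property of an encoding.

We turn to the entropy. When the clock of $e$ rings, let $m$ be the number of vertices of $e$ that are not yet excluded. Give every subset of $e$ mass $1/(d2^r)$, and give each of the $m$ corresponding singletons an additional mass $(1-1/d)/m$. The total mass is at most $1$. Define the \emph{cost} of the record to be minus the logarithm of the mass of $e\cap P$. The cost is always at most $\ln(d2^r)=\tO(1)$. It is at most $\ln m+2/d$ if $e\cap P$ consists of one vertex that is not yet excluded.

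For fixed clock values, the sequence of inspected edges is fixed, the masses depend only on earlier records, and the records determine $\Phi(P)$. By the chain rule and Gibbs' inequality, $\E_\Phi H(\Phi(P))$ is at most the expected total cost.

Fix a value of $P$ again, and let $e$ be an edge with $e\cap P=\{w\}$. Condition on its clock ringing at a time $t\le t_1$. For each $v\in e\sm\{w\}$, turn $W_v\sm\{e\}$ into a set of exactly $d^2$ clocks, either by discarding clocks or by adding new ones. By~\eqref{eq:W}, at most $d^2\xi_v+1$ new clocks are needed. Let $K$ be defined from these $r-1$ sets as in Claim~\ref{cla:clocks}. The probability that a new clock rings or that $w$ is excluded before time $t$ is at most $rt_1(d^{-2}+\sum_{v\in e}\xi_v)$. If neither happens, then $m\le1+K$. So the conditional expected cost of this record is at most
\[
\psi(\ee^{-t})+\tO\Bigl(\frac1d+\sum_{v\in e}\xi_v\Bigr).
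\]
The average of $\sum_{v\in e}\xi_v$ over all edges is $r^2\delta(P)$. The defective edges form a proportion $\delta(P)$ of $E$, and each costs $\tO(1)$. Every clock has density at most $d^{-2}$, so the expected total cost is at most
\[
\frac{|E|}{d^2}\int_0^{t_1}\Bigl(\psi(\ee^{-t})+\tO\bigl(\delta(P)+d^{-1}\bigr)\Bigr)dt
\le\frac n{rd}\Bigl(\beta_r+\tO\bigl(\delta(P)+d^{-1}\bigr)\Bigr),
\]
by~\eqref{eq:beta}. Averaging over $P$ completes the proof.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}
Call a set of vertices \emph{$s$-exact} if it meets every edge in exactly $s$ vertices. In an $r$-graph, the $(r-1)$-exact sets are the complements of the $1$-exact sets. We start from a hypergraph of small degree with many exact sets, and replace each edge by part of the classical transversal design used in~\cite{CPST}.

\begin{lemma}\label{lem:blowup}
Let $G_0$ be a linear $r$-graph on $n_0$ vertices whose edge set is a disjoint union of $m$ perfect matchings. If $G_0$ has $N\ge1$ sets that are $(k-1)$-exact, then
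\[
\liminf_{d\to\infty}\ rd\,f_k(r,d)\ge\frac{rm}{n_0}\ln N.
\]
\end{lemma}

\begin{proof}
Let $q$ be the least prime with $q\ge\max\{r,d/m\}$. By the prime number theorem, $q=(1+o(1))d/m$. Write $d=d_1+\dots+d_m$ with integers $0\le d_i\le q$. We define $G$ on the vertex set $V(G_0)\times\mathbb Z_q$. For each edge $\{v_1,\dots,v_r\}$ of the $i$th matching, with its vertices in a fixed order, include the edges
\[
\{(v_j,x+jy):1\le j\le r\},\qquad x\in\mathbb Z_q,\quad y\in\{1,\dots,d_i\}.
\]
Every vertex has degree $d_1+\dots+d_m=d$. Two vertices of an edge of $G$ determine the underlying edge of $G_0$, and then determine $x$ and $y$ because $q\ge r$ is prime. Hence $G$ is linear.

A $(k-1)$-exact set $P$ of $G_0$ has size $(k-1)n_0/r$. There are $(2^q-1)^{|P|}$ subsets of $V(G)$ whose projection to $V(G_0)$ equals $P$, and all of them are $k$-independent. Therefore
\[
\frac{\ln i_k(G)}{qn_0}\ge\frac{k-1}{r}\ln2+\frac{\ln N}{qn_0}-O(2^{-q}).\qedhere
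\]
\end{proof}

The next lemma rests on a first-moment calculation for random exact cover; compare Moore~\cite{Moore}.

\begin{lemma}\label{lem:random}
Fix $r\ge2$ and $m\ge1$. For every large $\ell$, there is a linear $r$-graph on $r\ell$ vertices whose edge set is a disjoint union of $m$ perfect matchings, and whose number of $1$-exact sets is at least $\exp\bigl((\ln r-m+1)\ell-o(\ell)\bigr)$.
\end{lemma}

\begin{proof}
A \emph{system} is an $m$-tuple of partitions of a fixed $r\ell$-element set into blocks of size $r$. A \emph{clash} consists of two vertices and two indices $i<j$ such that the vertices share a block in both the $i$th and the $j$th partition. The blocks of a system without clashes form a linear $r$-graph of the required kind.

Fix a set $P$ of size $\ell$. A \emph{$P$-system} is a system in which every block contains exactly one vertex of $P$. Each partition has $r^\ell$ transversals, so by symmetry the proportion of systems that are $P$-systems is $\bigl(r^\ell/\binom{r\ell}{\ell}\bigr)^m$.

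In a uniformly random $P$-system, the partitions are independent. Two given vertices share a block of a given partition with probability $0$, $1/\ell$, or $(r-2)/((r-1)\ell-1)$, according to whether two, one, or none of them lie in $P$. Each of these is at most $1/\ell$, so the expected number of clashes is at most $r^2m^2/4$. Hence at least half of the $P$-systems have at most $r^2m^2$ clashes.

Consider a clash of a $P$-system involving the $i$th partition. One of its two vertices, say $x$, lies outside $P$. The graph joining vertices that share a block has maximum degree less than $rm$. For large $\ell$, we can therefore choose $z\notin P$ at distance at least $3$ from $x$. Swap $x$ and $z$ in the $i$th partition. The result is a $P$-system in which the chosen clash has disappeared. No clash is created, because each newly joined pair was previously nonadjacent.

Thus at least half of the $P$-systems are within $r^2m^2$ swaps of a $P$-system without clashes. Swaps are reversible, and at most $(1+mr^2\ell^2)^{r^2m^2}$ systems lie within this many swaps of a given one. It follows that a proportion $\ee^{-o(\ell)}$ of the $P$-systems have no clash.

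Finally, choose a system uniformly at random. Let $N$ be its number of $1$-exact sets if it has no clash, and let $N\ce0$ otherwise. Summing over $P$ and using $\binom{r\ell}{\ell}\le(\ee r)^\ell$, we get
\[
\E N\ge r^{m\ell}\binom{r\ell}{\ell}^{1-m}\ee^{-o(\ell)}\ge\bigl(r\ee^{1-m}\bigr)^\ell\ee^{-o(\ell)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:order} and~\ref{thm:constant}]
Let $\gamma\ce\liminf_{d\to\infty}rd\,f_k(r,d)$. Lemma~\ref{lem:blowup}, applied to a single edge, gives $\gamma\ge\ln\binom r{k-1}>0$. This completes the proof of Theorem~\ref{thm:order}.

Now let $k\in\{2,r\}$, so that the number of $(k-1)$-exact sets equals the number of $1$-exact sets. The rows and columns of an $r\times r$ grid form a linear $r$-graph with $m=2$, $n_0=r^2$, and $N=r!$. Hence $\gamma\ge\frac2r\ln r!$. Applying Lemma~\ref{lem:blowup} to the hypergraphs from Lemma~\ref{lem:random} and then letting $\ell\to\infty$ gives $\gamma\ge m(\ln r-m+1)$ for every $m\ge1$. Taking $m$ to be an integer nearest to $(1+\ln r)/2$, we obtain
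\[
\gamma\ge\frac{(1+\ln r)^2-1}{4}\ge\frac14\ln^2r.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Theorem~\ref{thm:constant} settles Conjecture~\ref{conj}, but for $r\ge3$ it does not determine the exact coefficient of $1/(rd)$ or the extremal hypergraphs. The ratio $\beta_r/\alpha_r$ is $1$ for $r=2$, is about $1.04$ for $r=3$, and tends to $2$ as $r\to\infty$. We do not know whether $rd\,f_k(r,d)$ converges as $d\to\infty$, or whether the blow-up of the $3\times3$ grid gives the optimal coefficient when $r=3$.

The proof also gives structural information. Suppose that $G$ is as in Theorem~\ref{thm:technical} and that $i_k(G)\ge2^{(k-1)n/r}$. We showed that $M=\tO(1/D)$. By Proposition~\ref{prop:fixed}, some set then meets all but a proportion $\tO(1/D)$ of the edges in exactly $k-1$ vertices. Our upper bounds count sets that are nearly exact in this sense, whereas our constructions use exact sets. It would be interesting to know whether allowing such a small defect can increase the coefficient.

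\end{document}
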